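\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Severi--Brauer varieties in the Grothendieck ring}
\author{Claude}
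\date{Autonomous unpublished manuscript}
\maketitle

This note determines when two products of Severi--Brauer varieties have the same class in the Grothendieck ring. The dimensions and the ground field are arbitrary, except that one of the two implications leaves out Brauer classes whose order is divisible by the characteristic. The main step is a proof of the motivic Amitsur conjecture over every field.

\begin{defn}
A {\it variety} over a field $k$ is a reduced, quasi projective $k$-scheme; fibers and products get their reduced structure. We write $K_0[\var_k]$ for the Grothendieck ring of $k$-varieties and $\LL=[\aff^1]$. Put $q_n(t)=1+t+\cdots+t^{n-1}$, so that $[\p^{n-1}]=q_n(\LL)$.

The {\it degree} of a Severi--Brauer variety is its dimension plus one. If $\alpha\in\br(k)$ and $n$ is a multiple of the index $\ind\alpha$, then $P(\alpha,n)$ denotes the Severi--Brauer variety of class $\alpha$ and degree $n$. To a finite product $X=\prod_i P(\alpha_i,n_i)$ we attach
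$$
B(X)=\langle\alpha_i\rangle_i\subset\br(k)\qtq{and} s_X=\textstyle\prod_i q_{n_i}\in\z[t].
$$
The polynomial $s_X$ determines the list of those $n_i$ that exceed $1$. Indeed, the largest of them is the largest order of a root of $s_X$; divide by that factor and repeat.
\end{defn}

Koll\'ar \cite{kol-conics} proved that, over a number field or the function field of a complex surface, the class of a product $X$ of conics is determined by $\dim X$ and $B(X)$, and determines them. He left open the case of higher dimensional factors. Hogadi \cite{hogadi} treated products of conics and products of Severi--Brauer surfaces over any field, with the converse in characteristic $0$. Necessary conditions in higher dimensions, again in characteristic $0$, follow from \cite{la-lu} or \cite{tabuada}. We prove the following.

\begin{thm}\label{main.thm}
Let $k$ be any field, and let $X=\prod_{i\in I}P_i$ and $X'=\prod_{j\in J}P'_j$ be products of positive dimensional Severi--Brauer varieties over $k$.
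\begin{enumerate}
\item If the lists $(\dim P_i)$ and $(\dim P'_j)$ agree up to order and $B(X)=B(X')$, then $[X]=[X']$ in $K_0[\var_k]$.
\item If $[X]=[X']$, then the two lists agree up to order, and $B(X)$ and $B(X')$ have the same $p$-primary part for every prime $p\neq\operatorname{char}k$.
\end{enumerate}
Thus the condition in {\rm(1)} is necessary and sufficient whenever $\operatorname{char}k$ divides neither $|B(X)|$ nor $|B(X')|$.
\end{thm}

The case of one factor is the motivic Amitsur conjecture of Lin, Sechin and Shinder \cite[Conjecture 1.1]{lss}, who proved the corresponding statement for integral Chow motives.

\begin{cor}\label{amitsur.cor}
Over any field, two Severi--Brauer varieties of the same dimension that generate the same subgroup of the Brauer group have the same class in the Grothendieck ring.
\end{cor}

\begin{rem}
(1) Amitsur \cite{amitsur} conjectured that the varieties in (\ref{amitsur.cor}) are birational. This is known for solvable crossed products \cite{roquette}, when the degree is not a prime power \cite{kol-bir}, and in some further cases \cite{tregub}. We neither assume nor prove the birational conjecture.

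(2) Suppose that $\operatorname{char}k=e>0$. We do not know whether $[X]$ determines the $e$-primary part of $B(X)$. The relative Frobenius is a universal homeomorphism $P(\alpha,n)\to P(e\alpha,n)$. So, by (\ref{main.thm}.1), the conclusion of (\ref{main.thm}.2) already implies that $[X]=[X']$ modulo universal homeomorphisms. To go further one has to separate universally homeomorphic varieties in $K_0[\var_k]$. See \cite{ass} for results of this kind that assume a form of resolution of singularities.
\end{rem}

The proof also extends the description of the ring of conics in \cite{kol-conics}. For a finite $p$-subgroup $B\subset\br(k)$, choose $\beta_1,\beta_2,\dots$ in turn, for as long as possible, such that $\beta_l$ has the smallest index among the elements of $B$ outside $pB+\langle\beta_1,\dots,\beta_{l-1}\rangle$. These elements generate $B$. Put $X_B=\prod_lP(\beta_l,\ind\beta_l)$. For any finite $B\subset\br(k)$, with primary parts $B_p$, put $X_B=\prod_pX_{B_p}$.

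\begin{cor}\label{ring.cor}
Let $k$ be any field. The class $c(B)=[X_B]$ and the polynomial $s_B=s_{X_B}$ depend only on $B$. The $c(B)$ span, over $\z[\LL]$, the subring of $K_0[\var_k]$ generated by all Severi--Brauer varieties, and
$$
c(B_1)\cdot c(B_2)=\frac{s_{B_1}s_{B_2}}{s_{B_1+B_2}}(\LL)\cdot c(B_1+B_2),
$$
where the fraction lies in $\z[t]$.

If $p\neq\operatorname{char}k$, then the subring generated by the Severi--Brauer varieties of $p$-power index is a free $\z[\LL]$-module. The $c(B)$, for the finite $p$-subgroups $B\subset\br(k)$, form a basis.
\end{cor}

When $B$ is generated by conics, $s_B=(1+t)^{\dim_{\f_2} B}$ and this is the multiplication rule of \cite{kol-conics}.

Our starting point is the cyclic case, due to \cite{amitsur}, stated in terms of tori.

\begin{exmp}\label{cyclic.exmp}
For an \'etale $k$-algebra $E$ set $T_E=\Re_{E/k}\gm/\gm$, where $\Re$ is the Weil restriction. By Hilbert's Theorem 90, for every field $F\supset k$ the boundary map gives
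$$
H^1(F,T_E)\cong\ker\bigl(\br(F)\to\br(E\otimes_kF)\bigr).
$$
This group is killed by $\dim_kE$. Write $U(E,\alpha)$ for the torsor over $F$ that corresponds to $\alpha$. With the appropriate choice of sign, twisting the toric variety $\p(E)\supset T_E$ by it gives $P(\alpha,\dim_kE)$, with open orbit $U(E,\alpha)$.

If $E/k$ is cyclic of prime degree $p$ and $r>0$ is prime to $p$, then $U(E,\alpha)$ and $U(E,r\alpha)$ are isomorphic $F$-varieties.

Proof. Let $\sigma$ generate $\gal(E/k)$. The ring $\z[\sigma]/(q_p(\sigma))$ acts on $T_E$, and $q_r(\sigma)$ is a unit in it. Since $\sigma$ is the identity on $\gm\subset\Re_{E/k}\gm$, it acts trivially on $H^1(F,T_E)$. So the automorphism $q_r(\sigma)$ acts there as multiplication by $r$. Pushing a torsor forward along an automorphism of the group does not change the underlying variety. \qed
\end{exmp}

For a general $E$ the only automorphisms of $T_E$ are $\pm1$. We find the missing ones on $T_E\times Y$ for auxiliary tori $Y$, chosen so that the factors $[Y]$ can be cancelled afterwards. Such tori come from noncyclic subquotients of the Galois group, and these exist because $\alpha$ is not split.

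\begin{say}[Cutting and pasting]\label{cut.say}{\ }

Two varieties are {\it piecewise isomorphic} if they have finite partitions into locally closed subvarieties that are isomorphic in pairs. We use three standard facts.

(\ref{cut.say}.1) Let $X\to Z$ and $X'\to Z$ be morphisms of varieties. If $[X_z]=[X'_z]$ in $K_0[\var_{k(z)}]$ for every scheme point $z\in Z$, then $[X]=[X']$. The same holds for piecewise isomorphism. Indeed, the finitely many partitions and isomorphisms needed at a generic point of $Z$ spread out to an open set, and we conclude by Noetherian induction; compare \cite{hogadi}.

(\ref{cut.say}.2) Let $k'/k$ be finite. Viewing a $k'$-variety as a $k$-variety gives an additive map $K_0[\var_{k'}]\to K_0[\var_k]$. For a $k'$-variety $Z$ and $x\in K_0[\var_k]$, it sends $[Z]\cdot x_{k'}$ to $[Z]\cdot x$. If $X_{k^s}$ has a finite partition that is permuted by $\gal(k^s/k)$, then the union of an orbit of pieces descends to a subvariety of $X$. This subvariety is one of the pieces, taken over the fixed field of its stabilizer and viewed as a $k$-variety.

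(\ref{cut.say}.3) Let $E$ be an \'etale $k$-algebra and $\Omega=\Hom_k(E,k^s)$ the set of its algebra maps to $k^s$. A partition $X=\coprod_{i\in I}X_i$ over $E$ gives a partition of $(\Re_{E/k}X)_{k^s}=\prod_{\omega\in\Omega}X^\omega$ into the products $\prod_\omega X^\omega_{f(\omega)}$, indexed by the functions $f:\Omega\to I$. These products and their Galois action depend only on the $X_i$. Hence $\Re_{E/k}$ preserves piecewise isomorphism.
\end{say}

\begin{lem}\label{basic.lem}
Let $\alpha\in\br(k)$ and let $n$ be a multiple of $\ind\alpha$.
\begin{enumerate}
\item $[P(\alpha,mn)]=q_m(\LL^n)\cdot[P(\alpha,n)]$.
\item If $X$ is a product of Severi--Brauer varieties and $\alpha\in B(X)$, then $[X\times P(\alpha,n)]=q_n(\LL)\cdot[X]$.
\item Let $\langle\alpha\rangle=\langle\beta\rangle$ and $n=\ind\alpha=\ind\beta$. Set
$$
\delta(\alpha,\beta)=[P(\alpha,n)]-[P(\beta,n)].
$$
Then $q_n(\LL)\,\delta(\alpha,\beta)=0$ and $[P(\alpha,mn)]-[P(\beta,mn)]=m\,\delta(\alpha,\beta)$.
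\end{enumerate}
\end{lem}

Proof. For $m>1$, $P(\alpha,mn)$ contains disjoint twisted linear subvarieties $P(\alpha,n)$ and $P(\alpha,mn-n)$. The complement of the second is a vector bundle of rank $mn-n$ over the first. This gives (1) by induction. In (2), $\alpha$ splits at every point of $X$, so (\ref{cut.say}.1) applies. Using (2) for both projections of $P(\alpha,n)\times P(\beta,n)$ gives $q_n(\LL)\delta=0$. Thus $\LL^n\delta=\delta$, and the last assertion follows from (1). \qed

\medskip

From here through (\ref{away.prop}) we fix a prime $p$ and a class $\alpha\in\br(k)$ of $p$-power order, and $r$ denotes a positive integer prime to $p$. We show that $\delta(\alpha,r\alpha)$ is killed by an integer prime to $p$, and also by a power of $p$.

\begin{defn}
Let $R$ be $\z_{(p)}$ or $\z[1/p]$. A field $k'\supset k$ is {\it $R$-good} if $\delta(\alpha_{k'},r\alpha_{k'})=0$ in $K_0[\var_{k'}]\otimes R$ for every $r$. By (\ref{basic.lem}.3), we then have $[P(\alpha_{k'},N)]=[P(r\alpha_{k'},N)]$ in this ring for every multiple $N$ of $\ind\alpha_{k'}$.
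\end{defn}

\begin{say}[The stratification given by a subfield]\label{strat.say}{\ }

The following construction goes back to \cite{roquette}; see \cite{kol-bir} for a geometric account. We need all of its strata, not only the open one.

Let $E/k$ be a separable field extension of degree $m$ and $d$ a multiple of $\ind\alpha_E$. The central simple algebra of class $\alpha$ and degree $md$ exists and contains $E$, with a centralizer of degree $d$. Let $P=P(\alpha,md)$ and $\Omega=\Hom_k(E,k^s)$. The idempotents of $E\otimes_kk^s$ give a decomposition
$$
P_{k^s}=\p\bigl(\textstyle\bigoplus_{\omega\in\Omega}V_\omega\bigr),\qquad\dim V_\omega=d,
$$
and the $\p(V_\omega)$ are the conjugates of the $E$-variety $P(\alpha_E,d)$.

For a nonempty $J\subset\Omega$, let $k_J$ be the fixed field of its stabilizer and $E_J$ the factor of $E\otimes_kk_J$ that corresponds to $J$. The subspace $\p(\bigoplus_{\omega\in J}V_\omega)$ descends to $P_J\subset P_{k_J}$. A twisted linear subvariety has the Brauer class of the ambient variety, so $P_J\cong P(\alpha_{k_J},d|J|)$. Let $P_J^\circ\subset P_J$ be the open set where every component indexed by $J$ is nonzero, and write $P^\circ=P_\Omega^\circ$. Over $k^s$ the $P_J^\circ$ partition $P$. Taking components gives a $T_{E_J}$-torsor
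$$
P_J^\circ\longrightarrow\Re_{E_J/k_J}\bigl(P(\alpha_E,d)\times_EE_J\bigr).
\eqno{(\ref{strat.say}.1)}
$$
Consider its fiber over a point with residue field $F$. The closure of the fiber is a twisted linear subvariety of $P_F$ of degree $|J|$, hence of class $\alpha_F$. It is also the twist of $\p(E_J)$ by the fiber. Thus the fiber is $U(E_J,\alpha_F)$. In particular, it is the trivial torsor if $p\nmid|J|$.

We apply the same notation to $Q=P(r\alpha,md)$.
\end{say}

\begin{lem}\label{boundary.lem}
In {\rm(\ref{strat.say})}, let $M/k$ be a finite Galois extension containing $E$. Assume that every field $k\subsetneq k'\subset M$ is $R$-good. Then
$$
[P]-[Q]=[P^\circ]-[Q^\circ]\qtq{in}K_0[\var_k]\otimes R.
$$
\end{lem}

Proof. By (\ref{cut.say}.2) it is enough to show that $[P_J^\circ]=[Q_J^\circ]$ in $K_0[\var_{k'}]\otimes R$ whenever $\emptyset\neq J\subsetneq\Omega$ and $k_J\subset k'\subset M$. We use induction on $|J|$. The Galois action on $\Omega$ is transitive, so $k'\neq k$, and therefore $[P_J]=[Q_J]$ over $k'$. The complement $P_J\setminus P_J^\circ$ is the union of the varieties $P_{J'}^\circ$, taken over $k'k_{J'}$, where $J'$ runs through the nonempty proper subsets of $J$ modulo $\gal(M/k')$. By induction each of these has the same class as its counterpart in $Q$. Subtract them. \qed

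\begin{lem}\label{tower.lem}
Let $k=E_0\subset E_1\subset\dots\subset E_s$ be a tower of separable extensions of degree $p$ such that $E_s$ splits $\alpha$. Assume that every step is cyclic, or that $r\equiv1\bmod p$. Then $P(\alpha,p^s)$ and $P(r\alpha,p^s)$ are piecewise isomorphic.
\end{lem}

Proof. This is Roquette's induction on $s$, applied to each stratum. The case $s=0$ is clear. Otherwise use (\ref{strat.say}) with $E=E_1$ and $d=p^{s-1}$. By induction and (\ref{cut.say}.3), for each $J$ the bases of the torsors (\ref{strat.say}.1) for $P$ and $Q$ are piecewise isomorphic. Identify corresponding pieces. The two fibers over a point with residue field $F$ are $U(E_J,\alpha_F)$ and $U(E_J,r\alpha_F)$.

If $J\neq\Omega$ then $|J|<p$ and both are trivial. If $J=\Omega$ then $p\alpha_F=0$, so they are equal when $r\equiv1\bmod p$. When $E_1/k$ is cyclic they are isomorphic by (\ref{cyclic.exmp}). Now apply (\ref{cut.say}.1). \qed

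\begin{prop}\label{local.prop}
The field $k$ is $\z_{(p)}$-good.
\end{prop}

Proof. We use induction on $n=\ind\alpha$, for all fields at once. Choose a separable splitting field $F/k$ of degree $n$ and a finite Galois extension $M/k$ containing it. If $k$ is not good, let $k'$ be maximal among the intermediate fields of $M/k$ that are not good. By induction $\ind\alpha_{k'}=n$, so $[Fk':k']=n$. Replacing $k,F$ by $k',Fk'$, we may assume that the hypothesis of (\ref{boundary.lem}) holds.

Let $K$ be the fixed field of a Sylow $p$-subgroup of $\gal(M/k)$ and $m=[K:k]$. The extension $FK/K$ has degree $n$ and lies in the Galois $p$-extension $M/K$, so it is a tower of cyclic extensions of degree $p$. By (\ref{tower.lem}), $P(\alpha_K,n)$ and $P(r\alpha_K,n)$ are piecewise isomorphic. Hence so are their Weil restrictions to $k$.

Apply (\ref{strat.say}) with $E=K$ and $d=n$. Since $p\nmid m$, the fibers of (\ref{strat.say}.1) for $J=\Omega$ are trivial torsors, and
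$$
[P^\circ]=[T_K]\cdot[\Re_{K/k}P(\alpha_K,n)]=[T_K]\cdot[\Re_{K/k}P(r\alpha_K,n)]=[Q^\circ].
$$
By (\ref{boundary.lem}) and (\ref{basic.lem}.3), $m\,\delta(\alpha,r\alpha)=0$ in $K_0[\var_k]\otimes\z_{(p)}$. As $m$ is invertible there, $k$ is good, a contradiction. \qed

\medskip

After inverting $p$ we are free to use splitting fields of any $p$-power degree. They are supplied by the following theorems. If a field $F$ contains a primitive $p$th root of unity, then the $p$-torsion of $\br(F)$ is generated by the symbol algebras $(a,b)$ of degree $p$, where $a,b\in F^*$ \cite{me-su}. If $\operatorname{char}F=p$, it is generated by cyclic algebras of degree $p$ (Teichm\"uller; see \cite[Sec.~9.1]{gi-sz}).

\begin{lem}\label{split.lem}
\begin{enumerate}
\item If $\operatorname{char}k=p$ or $k$ contains a primitive $p$th root of unity, then $\alpha$ is split by a finite Galois $p$-extension.
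\item Otherwise there is a finite Galois extension $M/k$, with group $G$, such that
\begin{enumerate}
\item $G$ has a normal Sylow $p$-subgroup $S$, and $G/S$ is cyclic of order dividing $p-1$;
\item $M^Z$ splits $\alpha$ for every cyclic subgroup $Z\subset S$.
\end{enumerate}
\end{enumerate}
\end{lem}

Proof. Let $K$ be obtained from $k$ by adjoining the $p$th roots of unity, and let $K(p)$ be its maximal Galois pro-$p$ extension. It is Galois over $k$ and has no cyclic extension of degree $p$. By the quoted theorems $\br(K(p))$ has no $p$-torsion. This gives (1).

In case (2) $p$ is odd. Let $\Pi=\gal(K(p)/K)$, take $g\in\Pi$, and let $F$ be its fixed field. Every cyclic degree $p$ extension of $F$ lies in $K(p)$, and $\gal(K(p)/F)$ is procyclic. By Kummer theory $F^*/F^{*p}$ is generated by one element $a$. Symbols are bimultiplicative and $(a,a)=(a,-1)=0$, so $\br(F)$ has no $p$-torsion. Thus $\alpha$ is split by a finite extension $F_g$ of $K$ contained in $F$.

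The open subgroups $\gal(K(p)/F_g)$ cover $\Pi$, so finitely many of them do. Choose $M\subset K(p)$, finite and Galois over $k$, containing the corresponding fields $F_g$. Then (a) holds with $S=\gal(M/K)$. Every element of $S$ fixes one of these $F_g$, which gives (b). \qed

\medskip

The next lemma produces the automorphisms mentioned after (\ref{cyclic.exmp}). It is a version of a familiar cancellation argument for lattices; compare \cite{swan}.

\begin{lem}\label{exchange.lem}
Let $T,Y_1,Y_2$ be $k$-tori such that $T^m\times Y_1$ is isogenous to $Y_2$. Let $U$ be a $T$-torsor whose class $u\in H^1(k,T)$ has $p$-power order, and $U'$ a torsor of class $r^mu$. Then
$$
U\times Y_1\times Y_2\cong U'\times Y_1\times Y_2\qtq{as $k$-varieties.}
$$
\end{lem}

Proof. Let $N$ be the order of $u$, and let $\Lambda_0,\Lambda_1,\Lambda_2$ be the cocharacter lattices of $T,Y_1,Y_2$. Embed $\Lambda_2$ in $\Lambda_0^m\oplus\Lambda_1$ as a Galois submodule of finite index $h$. We get
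$$
\Lambda:=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2\ \subset\ \Lambda':=\Lambda_0\oplus\Lambda_1\oplus(\Lambda_0^m\oplus\Lambda_1),\qquad h\Lambda'\subset\Lambda.
$$
Changing $r$ modulo $N$, we may assume that it has an inverse $r'$ modulo $hN$. Let $\gamma_0$ act on the three summands by the scalars $r^m,r,r'$. It maps $\Lambda$ into itself. On $\Lambda'=\Lambda_0^{m+1}\oplus\Lambda_1^2$ it is given by two diagonal matrices, both of determinant $1$ modulo $hN$.

Since $SL_j(\z)\to SL_j(\z/hN)$ is onto, there is a $\gamma\in SL_{m+1}(\z)\times SL_2(\z)$ congruent to $\gamma_0$ modulo $hN$. It is a Galois equivariant automorphism of $\Lambda'$, and
$$
(\gamma-\gamma_0)\Lambda\subset hN\Lambda'\subset N\Lambda.
$$
Thus $\gamma\Lambda\subset\Lambda$, with equality because both have index $h$ in $\Lambda'$. So $\gamma$ is an automorphism of $T\times Y_1\times Y_2$ that differs from $\gamma_0$ by $N$ times an endomorphism. On $H^1$ it therefore sends $(u,0,0)$ to $(r^mu,0,0)$. \qed

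\begin{say}[Tori whose classes can be cancelled]\label{tori.say}{\ }

Let $M/k$ be a finite Galois extension with group $G$. Let ${\mathfrak J}\subset K_0[\var_k]$ be the ideal spanned by the classes of all $k'$-varieties, for $k\subsetneq k'\subset M$. For subgroups $H\subset H'\subset G$ put
$$
T(H)=\Re_{M^H/k}\gm\qtq{and}T(H,H')=T(H)/T(H').
$$
By the {\it character} of a torus split by $M$ we mean the character of $G$ on its cocharacter lattice. It determines the torus up to isogeny. With $\pi_H=\Ind_H^G1$, the above tori have characters $\pi_H$ and $\pi_H-\pi_{H'}$. We claim that, modulo ${\mathfrak J}$,
$$
[T(H)]\equiv\LL^{[G:H]}-1\qtq{and}[T(H,H')]\equiv q_{[H':H]}\bigl(\LL^{[G:H']}\bigr).
\eqno{(\ref{tori.say}.1)}
$$
(The exact class of $T(H)$ is computed in \cite{rokaeus}.) By (\ref{cut.say}.2), if $G$ permutes the pieces of a partition, then only the fixed pieces count modulo ${\mathfrak J}$. Partition the affine space $\Re_{M^H/k}\aff^1$ by the set of nonzero coordinates, a subset of $G/H$. The fixed pieces are $T(H)$ and the origin, giving the first formula.

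Next let $m=[H':H]$ and view $M^H$ as a vector space over $F=M^{H'}$. Partition $\Re_{F/k}\p(M^H)\cong\Re_{F/k}\p_F^{m-1}$ in the same way. The only fixed piece is $T(H,H')$. On the other hand, we can apply (\ref{cut.say}.3) to $\p^{m-1}=\coprod_{j<m}\aff^j$. Here the fixed pieces belong to the constant functions, and they are the affine spaces $\Re_{F/k}\aff^j$ of dimension $j[G:H']$. This gives the second formula.

Fix $i\geq1$. Call a torus {\it $i$-regular} if it is a product of tori of the following two kinds:
\begin{enumerate}
\item[(a)] $T(H)$, where $p^i\nmid[G:H]$;
\item[(b)] $T(H,H')$, where $p^i\mid[G:H']$ and $[H':H]$ is a power of $p$.
\end{enumerate}
Let $\zeta$ be a primitive $p^i$th root of unity. Substitute $\zeta$ for $\LL$ in (\ref{tori.say}.1). In case (a) we get $\xi-1$ for a root of unity $\xi\neq 1$ of $p$-power order, and this divides $p$. In case (b) we get $[H':H]$. We conclude the following.

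(\ref{tori.say}.2) If $Y$ is $i$-regular, then $[Y]\equiv f(\LL)$ modulo ${\mathfrak J}$ for some $f\in\z[t]$ such that $f(\zeta)$ is a unit in $\z[1/p][\zeta]$.
\end{say}

There are enough $i$-regular tori because of the classical Brauer relation between the points and the lines of the plane $\f_p^2$. Ganz used this relation, together with isomorphisms of tori, to find identities in the Grothendieck ring; see \cite[Sec.~2]{be-lu}.

\begin{lem}\label{character.lem}
In {\rm(\ref{tori.say})} assume that $G=S\rtimes C$, where $S$ is a $p$-group and $C$ is cyclic of order dividing $p-1$. Assume that $S$ has a noncyclic, $C$-stable subgroup $S'$ of index $p^{i-1}$. Then there are $i$-regular tori $Y_1,Y_2$ such that $T(C,G)^p\times Y_1$ is isogenous to $Y_2$.
\end{lem}

Proof. Let ${\mathcal U}$ be the additive group generated by the characters of $i$-regular tori. We need to show that $p(\pi_C-\pi_G)\in{\mathcal U}$.

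Every $\f_p[C]$-module is a sum of $1$-dimensional ones, and the Frattini quotient of $S'$ has dimension at least $2$. So there is a $C$-stable normal subgroup $S''\subset S'$ such that $W=S'/S''\cong\f_p^2$, with $C$ acting diagonally. The group $H=S'C$ acts on the plane $W$ by affine maps: $S'$ by translations and $C$ linearly. The stabilizer of the origin is $S''C$.

Let $D$ be the set of the $p+1$ directions in $W$ and $A$ the set of affine lines. Denote by $w,d,a$ the permutation characters of $H$ on $W,D,A$. The functions on $W$ with sum zero form the direct sum, over $\ell\in D$, of the functions on $W/\ell$ with sum zero. Since $A=\coprod_\ell W/\ell$, this gives $w-1=a-d$, that is,
$$
wd-a=(w-1)(d-1).
$$
A diagonal matrix fixes either $2$ or $p+1$ directions. Hence $(d-1)(p+2-d)$ is the constant function $p$, and
$$
p(w-1)=(p+2)(wd-a)-(wd-a)d.
\eqno{(\ref{character.lem}.1)}
$$

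Let $\Sigma$ be either a point or $D$, and consider the $H$-map
$$
W\times D\times\Sigma\to A\times\Sigma,\qquad(x,\ell,y)\mapsto(x+\ell,y).
$$
Each fiber has $p$ elements, and the translations along the corresponding direction permute them transitively. So the preimage of an orbit $H/H_2$ is a single orbit $H/H_1$ with $H_1\subset H_2$ of index $p$. The $p$-group $S'$ has no fixed point on $A\times\Sigma$, so $p\mid[H:H_2]$ and $p^i\mid[G:H_2]$. Thus $T(H_1,H_2)$ is $i$-regular. Summing over the orbits, for the two choices of $\Sigma$, shows that $\Ind_H^G(wd-a)$ and $\Ind_H^G\bigl((wd-a)d\bigr)$ are in ${\mathcal U}$. By (\ref{character.lem}.1),
$$
p(\pi_{S''C}-\pi_H)=p\Ind_H^G(w-1)\in{\mathcal U}.
$$
Finally, $\pi_H$ and $\pi_G$ are in ${\mathcal U}$ by (a), and $\pi_C-\pi_{S''C}$ is in ${\mathcal U}$ by (b), since $[G:S''C]=p^{i+1}$. Adding up gives $p(\pi_C-\pi_G)\in{\mathcal U}$. \qed

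\begin{prop}\label{away.prop}
The field $k$ is $\z[1/p]$-good.
\end{prop}

Proof. Put $R=\z[1/p]$; all identities below are in $K_0[\var_k]\otimes R$. In case (\ref{split.lem}.1) the claim follows from (\ref{tower.lem}) and (\ref{basic.lem}.3). Otherwise choose $M$ as in (\ref{split.lem}.2). Both properties listed there are inherited by $M/k'$ for every intermediate field $k'$, and they are all that we use. By induction on $[M:k]$ we may thus assume that every $k\subsetneq k'\subset M$ is good.

Write $G=S\rtimes C$ by the Schur--Zassenhaus theorem. A chief factor of $G$ inside $S$ is an irreducible $\f_p[G]$-module. The normal $p$-subgroup $S$ acts trivially on it, so it has order $p$. Hence there is a chain
$$
S=S_0\supset S_1\supset\dots\supset S_s=1
$$
of normal subgroups of $G$ with $[S:S_j]=p^j$. The fields $E_j=M^{S_jC}$ form a tower of extensions of degree $p$. Its top field $E=M^C$ splits $\alpha$, because $M$ does and $p\nmid[M:E]$. Write $n=\ind\alpha=p^b$, so $b\leq s$.

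Since $r\equiv r^p\bmod p$, the class $r\alpha$ is obtained from $r^p\alpha$ by multiplying by an integer that is $1$ modulo $p$. By (\ref{tower.lem}) and (\ref{basic.lem}.3), $\delta(r^p\alpha,r\alpha)=0$. It remains to prove that $\delta:=\delta(\alpha,r^p\alpha)$ is zero. Consider the ideal
$$
{\mathfrak a}=\{f\in R[t]:f(\LL)\,\delta=0\}.
$$
By (\ref{basic.lem}.3) it contains $q_n$, which is the product of the cyclotomic polynomials $\Phi_{p^i}$ for $1\leq i\leq b$.

Fix such an $i$. The fixed field of $S_{i-1}$ has degree $p^{i-1}|C|$, which is not divisible by $n$, so it does not split $\alpha$. By the choice of $M$, the group $S_{i-1}$ is not cyclic. Thus (\ref{character.lem}) applies to $T(C,G)=T_E$, and by (\ref{exchange.lem}) there is an $i$-regular torus $Y$ such that
$$
U(E,\alpha)\times Y\cong U(E,r^p\alpha)\times Y.
$$
Applying (\ref{boundary.lem}) with $d=1$, and then (\ref{basic.lem}.3), we find
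$$
[U(E,\alpha)]-[U(E,r^p\alpha)]=[P(\alpha,p^s)]-[P(r^p\alpha,p^s)]=p^{s-b}\delta.
$$
Therefore $[Y]\cdot\delta=0$. Moreover $\delta$ vanishes over every $k\subsetneq k'\subset M$, so ${\mathfrak J}\cdot\delta=0$ by (\ref{cut.say}.2). By (\ref{tori.say}.2), ${\mathfrak a}$ contains a polynomial that is a unit in $R[t]/(\Phi_{p^i})$.

So ${\mathfrak a}$ is comaximal with each $\Phi_{p^i}$, hence with their product $q_n$. Since $q_n\in{\mathfrak a}$, we get $1\in{\mathfrak a}$ and $\delta=0$. \qed

\begin{say}[Proof of (\ref{main.thm}.1)]\label{pf1.say}{\ }

By (\ref{local.prop}), (\ref{away.prop}) and (\ref{basic.lem}.3), the assertion of (\ref{amitsur.cor}) holds over every field for classes of prime power order.

For products $X,Y$ of Severi--Brauer varieties, say that $X$ {\it reduces to} $Y$ if
$$
B(X)=B(Y),\quad s_Y\mid s_X\qtq{and}[X]=\frac{s_X}{s_Y}(\LL)\cdot[Y].
$$
This relation is transitive and compatible with products. It is enough to prove the following, since it expresses $[X]$ in terms of $B(X)$ and $s_X$ alone.

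\medskip
(\ref{pf1.say}.1) {\it Every product $X$ of Severi--Brauer varieties reduces to $X_{B(X)}$.}
\medskip

By (\ref{basic.lem}.1), $P(\alpha,n)$ reduces to $P(\alpha,\ind\alpha)$. Next let $\alpha=\beta+\gamma$, where $\beta$ and $\gamma$ have coprime indices $b$ and $c$. Then $\ind\alpha=bc$, $\langle\alpha\rangle=\langle\beta,\gamma\rangle$, and $q_bq_c$ divides $q_{bc}$. At every point of $P(\beta,b)$ the classes $\alpha$ and $\gamma$ agree. So (\ref{cut.say}.1) and (\ref{basic.lem}) give
$$
q_b(\LL)[P(\alpha,bc)]=[P(\beta,b)\times P(\alpha,bc)]=\frac{q_{bc}}{q_c}(\LL)\,[P(\beta,b)\times P(\gamma,c)].
$$
Thus
$$
[P(\alpha,bc)]-\frac{q_{bc}}{q_bq_c}(\LL)\,[P(\beta,b)\times P(\gamma,c)]
$$
is killed by $q_b(\LL)$, and by symmetry also by $q_c(\LL)$. The identity $q_{u+v}=q_u+t^uq_v$ and the Euclidean algorithm show that $q_b$ and $q_c$ generate the unit ideal of $\z[t]$. Hence $P(\alpha,bc)$ reduces to $P(\beta,b)\times P(\gamma,c)$. By separating the primes in this way, we may assume that $B=B(X)$ is a $p$-group.

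Now we exchange factors one at a time, as in \cite{hogadi}. The choice of generators of smallest index, borrowed from \cite{ka-me}, makes the degrees fit. Let $\beta_1,\dots,\beta_g$ be the elements that define $X_B$ and $d_l=\ind\beta_l$. Suppose that $l\leq g$ and that we have already reduced to
$$
X=\prod_{j<l}P(\beta_j,d_j)\times\prod_iP(\alpha_i,n_i).
$$
Write $\beta_l=\sum_{j<l}b_j\beta_j+\sum_ic_i\alpha_i$. Some term $c_i\alpha_i$ lies outside $pB+\langle\beta_1,\dots,\beta_{l-1}\rangle$. Then $p\nmid c_i$, and $d_l\leq\ind\alpha_i$ by the choice of $\beta_l$. Both numbers are powers of $p$, so $d_l\mid n_i$.

Write $X=Z\times P(\alpha_i,n_i)$. At every point $z\in Z$ we have $\beta_l=c_i\alpha_i$ in $\br(k(z))$. By the prime power case of (\ref{amitsur.cor}), applied over the fields $k(z)$, and by (\ref{cut.say}.1),
$$
[X]=[Z\times P(\beta_l,n_i)].
$$
As $p\nmid c_i$, the factors on the right still generate $B$. So $X$ reduces to $Z\times P(\beta_l,d_l)$. After $g$ steps we reach the product of $X_B$ with factors whose classes lie in $B=B(X_B)$. These are removed by (\ref{basic.lem}.2). \qed
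\end{say}

\begin{say}[Proof of (\ref{main.thm}.2) and (\ref{ring.cor})]\label{pf2.say}{\ }

Let $F$ be a perfect field of exponential characteristic $e$. There is an additive map from $K_0[\var_F]$ to the Grothendieck group of the additive category of effective Chow motives over $F$ with $\z[1/e]$-coefficients, which sends a smooth projective variety to its motive. In characteristic $0$ this is due to Gillet and Soul\'e \cite{gi-so}. In positive characteristic it is given by the motive with compact support \cite[Sec.~5.3]{kelly}, combined with Bondarko's theorem that effective Chow motives and effective geometric motives have the same Grothendieck group \cite{bondarko}.

Let $p\neq e$ be a prime, and denote the Lefschetz motive by $L$. For a motive $N$, let $\nu_j(N)$ be the rank over $\f_p$ of the composition pairing
$$
\Hom(L^j,N)/p\ \times\ \Hom(N,L^j)/p\longrightarrow\End(L^j)/p=\f_p.
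$$
For a smooth projective variety this is the intersection pairing modulo $p$ between cycles of dimension $j$ and of codimension $j$. It factors through geometric \'etale cohomology, so the rank is finite. It is additive on direct sums. Thus $\sum_j\nu_jt^j$ gives an additive map $\nu:K_0[\var_F]\to\z[t]$.

Let $X$ be a product of Severi--Brauer varieties over $F$. If $B(X)=0$, then $X$ is a product of projective spaces and $\nu[X]=s_X$. If $B(X)_p\neq0$, then every closed point of $X$ has degree divisible by $p$, so $\nu[X]=0$. Applying this to all the products $X\times(\p^1)^m$, we get for $f\in\z[t]$
$$
\nu\bigl(f(\LL)[X]\bigr)=
\begin{cases}f\cdot s_X&\text{if }B(X)=0,\\ 0&\text{if }B(X)_p\neq0.\end{cases}
\eqno{(\ref{pf2.say}.1)}
$$

Return to the field $k$ and let $p\neq\operatorname{char}k$. For a product $X$ over $k$, let $F_X$ be the perfect closure of $k(X)$. By the theorem of \cite{amitsur}, applied to one factor at a time, the kernel of $\br(k)\to\br(k(X))$ is $B(X)$. Finite subextensions of $F_X/k(X)$ have degree prime to $p$. So a class of $p$-power order is split by $F_X$ iff it lies in $B(X)$.

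Assume that $[X]=[X']$. Using (\ref{pf2.say}.1) over $\bar k$ gives $s_X=s_{X'}$, so the lists of dimensions agree. Over $F_X$ we have $\nu[X']=\nu[X]=s_X\neq0$. Hence $F_X$ splits $B(X')_p$, that is, $B(X')_p\subset B(X)_p$. By symmetry they are equal. This proves (\ref{main.thm}.2).

By (\ref{pf1.say}.1), any two choices of $X_B$ reduce to each other, so $s_B$ and $c(B)$ are well defined. The spanning statement and the multiplication rule in (\ref{ring.cor}) are also cases of (\ref{pf1.say}.1). Note that both subrings contain $\LL=[\p^1]-1$.

Finally, suppose that $\sum_Bf_B(\LL)\,c(B)=0$, where $B$ runs through finitely many finite $p$-subgroups and not every $f_B\in\z[t]$ is zero. Choose $B_0$ minimal with $f_{B_0}\neq0$, and apply $\nu$ over the field $F_{X_{B_0}}$. By (\ref{pf2.say}.1) the terms with $B\not\subset B_0$ vanish. We are left with $f_{B_0}s_{B_0}=0$, a contradiction. \qed
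\end{say}

The freeness in (\ref{ring.cor}) concerns one prime at a time. We have not determined the $\z[\LL]$-linear relations among the $c(B)$ when the order of $B$ is allowed to have several prime factors.

\end{document}
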